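\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=1.4in]{geometry}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\eps}{\epsilon}

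\title{The Chern-Simons invariants for an arbitrary \\ closed 3-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every closed oriented 3-manifold we identify the set of Chern-Simons invariants of its flat $\SU(n)$-connections, taken over all $n$. It is finite for the manifolds covered by the double of a compression body, it is $\bb{Q}/\bb{Z}$ for the other graph manifolds, and in all remaining cases it contains every value that occurs on any 3-manifold. In the last case each value is attained with dense holonomy for all large $n$, and the least gap between values is doubly exponentially small in $n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $Y$ be a closed, connected, oriented 3-manifold. Every $\SU(n)$-bundle over $Y$ is trivial, and the Chern-Simons function sends a connection $d+a$ to
\begin{equation}\label{csdef}
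\CS(a)=\frac{1}{8\pi^2}\int_Y \Tr\Big(a\wedge da+\frac23\, a\wedge a\wedge a\Big)\in\bb{R}/\bb{Z}.
\end{equation}
Its values on flat connections form a finite set $\cS_n(Y)$. These sets have been computed for special families, such as Seifert manifolds, torus bundles and some Dehn surgeries; see \cite{KK}, \cite{Auckly}, \cite{Nishi}. Duncan \cite{Duncan}, building on Wehrheim \cite{Wehrheim}, treated the doubles of compression bodies. He showed that their invariants are rational, with a denominator depending only on the structure group. For general $Y$ even the existence of flat connections is a difficult matter: it is an old question whether every $Y\neq S^3$ carries a non-trivial flat $\SU(2)$-connection \cite[Problem 3.105]{Kirby}.

In this paper we describe, for every $Y$, the increasing union
$$\cS(Y)=\bigcup_n \cS_n(Y).$$
This accounts for all compact structure groups. Indeed, the Chern-Simons function attached in \cite{Duncan} to a compact group and a unitary representation $W$ agrees, up to a sign and an additive constant, with (\ref{csdef}) for $W\oplus W^*$. Let $\cU\subset\bb{R}/\bb{Z}$ be the union of the sets $\cS(N)$ over all closed oriented 3-manifolds $N$. It is countable, and connected sums and reversal of orientation show that it is a group.

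We call $Y$ a \emph{graph manifold} if its simplicial volume is zero; equivalently, no prime summand has a hyperbolic piece. Say that $Y$ has
\begin{itemize}
\item \emph{type I} if it is finitely covered by the double of a compression body,
\item \emph{type II} if it is a graph manifold, but not of type I, and
\item \emph{type III} if it is not a graph manifold.
\end{itemize}

\begin{theorem}\label{values}
If $Y$ has type I, then $\cS(Y)$ is a finite cyclic group. If $Y$ has type II, then $\cS(Y)=\bb{Q}/\bb{Z}$. If $Y$ has type III, then $\cS(Y)=\cU$.
\end{theorem}

The proof also gives a converse to the results of \cite{Duncan}. For the unitary groups, either of the two conclusions of that paper characterizes the manifolds it considers.

\begin{corollary}\label{converse}
The following are equivalent.
\begin{itemize}
\item[(i)] $Y$ is the double of a compression body.
\item[(ii)] For every $n$, the moduli space of flat connections on the trivial $\U(n)$-bundle over $Y$ is connected.
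\item[(iii)] $\cS(Y)=0$.
\end{itemize}
\end{corollary}

The third case of Theorem \ref{values} follows quickly from Sun's virtual domination theorem \cite{Sun}, by pushing connections forward from a finite cover. A connection obtained this way has its holonomy in a proper subgroup of $\SU(n)$, and so reflects the cover more than $Y$. Our main result is that this can always be avoided.

\begin{theorem}\label{dense}
Suppose $Y$ has type III, and let $c\in\cU$. Then for every sufficiently large $n$ there is a flat $\SU(n)$-connection $a$ on $Y$ such that $\CS(a)=c$ and the holonomy group of $a$ is dense in $\SU(n)$.
\end{theorem}

For example, this applies to every hyperbolic homology sphere, Haken or not. In that generality no non-trivial flat $\SU(2)$-connection is known to exist.

The three types are also visible in the spacing of the critical values. Let $\eps_n(Y)$ be the least positive difference of two real numbers whose classes lie in $\cS_n(Y)$.

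\begin{theorem}\label{gaps}
There is a constant $C>1$, depending only on $Y$, such that the following hold for all large $n$.
\begin{itemize}
\item If $Y$ has type I, then $\eps_n(Y)\geq 1/C$.
\item If $Y$ has type II, then $\eps_n(Y)\geq C^{-n}$, and $\eps_n(Y)\to0$.
\item If $Y$ has type III, then $\eps_n(Y)\leq\exp(-C^n)$.
\end{itemize}
\end{theorem}

This gap is the quantity used in energy quantization for instantons. In \cite{Duncan}, for instance, the energies of instantons on $\bb{R}$ times a 3-manifold with cylindrical ends are identified with Chern-Simons values of a double. Theorem \ref{gaps} says that such an argument gives a quantum independent of the rank exactly in type I. We do not claim that the small gaps are realized by instantons.

\begin{remark}
Whether $\cU\neq\bb{Q}/\bb{Z}$ is the classical rationality question, and we do not settle it here. It would follow from Ramakrishnan's conjecture; see \cite{NY}, \cite{MNT}. That conjecture is a consequence of the period conjecture for mixed Tate motives, a proof of which has recently been announced \cite{Goel}. Granting this, Theorem \ref{values} says that all unitary Chern-Simons invariants of $Y$ are rational if and only if $Y$ is a graph manifold. None of our results depends on the announcement.
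\end{remark}

Our strategy for Theorem \ref{dense} is to bend a flat connection, in the sense of Johnson-Millson \cite{JM}, along a surface that is only immersed. Flatness survives because sheets that cross act on orthogonal subspaces. This is a continuous relative of the canonical completion of Haglund-Wise \cite{HW}; see also \cite{DFWZ} for representations built from the walls of a special cover. The work lies in showing that the holonomy becomes dense, and that the prescribed value can be kept. Virtual domination was applied to volumes of representations in \cite{DLSW}. For graph manifolds, rationality alone can be deduced from Borel's theorem on regulators by the method of Reznikov \cite{Rez}. We give a direct formula instead, since we need to bound the denominators.

\section{Background}

\subsection{Flat bundles and the Chern-Simons function}

A \emph{flat bundle} is a Hermitian vector bundle with a flat unitary connection, and a \emph{deformation} is a piecewise smooth path of such connections. Formula (\ref{csdef}) makes sense for any unitary connection on a trivializable bundle, because $\frac{1}{24\pi^2}\Tr(u^{-1}du)^3$ has integer periods on $\U(n)$. The function $\CS$ is additive under direct sums and connected sums, it is unchanged by complex conjugation, and pulling back by a map multiplies it by the degree. Along a path of connections,
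\begin{equation}\label{variation}
\frac{d}{dt}\CS(a)=\frac{1}{4\pi^2}\int_Y\Tr(\dot a\wedge F_a),
\end{equation}
so $\CS$ is invariant under deformation. If $d+a$ is flat of rank $n$, then subtracting $\frac tn\Tr(a)$, for $0\leq t\leq1$, deforms it to an $\SU(n)$-connection without changing the holonomy in $\PU(n)$.

Direct sums show that $\cS(Y)$ is closed under addition. In particular, its elements of finite order form a group.

If $p:Y'\to Y$ is a finite cover and $W$ is a flat bundle on $Y'$, then $p_*W$ denotes the flat bundle with fiber $\bigoplus_{p(x)=y}W_x$ at $y$. We allow $Y'$ to be disconnected.

\begin{lemma}\label{push}
Let $W$ be a flat $\SU(r)$-bundle on $Y'$. If $r$ is even, then $p_*W$ and $(p_*\bb{C})^r$ are flat special unitary bundles, and
\begin{equation}\label{pusheq}
\CS(p_*W)-\CS((p_*\bb{C})^r)=\CS(W).
\end{equation}
For any $r$, there is $j\geq0$ such that $p_*(W\oplus\bb{C}^j)$ is special unitary with invariant $\CS(W)$. In particular, $\cS(Y')\subseteq\cS(Y)$.
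\end{lemma}

\begin{proof}
The determinant of $p_*W$ is the $r$th power of the sign character of the cover. Join $W$ to the trivial connection by a path of $\SU(r)$-connections and push the path forward. This does not change the integral in (\ref{variation}), which proves (\ref{pusheq}). The bundle $(p_*\bb{C})^2$ becomes trivial on a finite cover, so its invariant has finite order. It therefore suffices to choose $j$ so that $r+j$ is divisible by twice this order.
\end{proof}

\begin{lemma}\label{torsion}
Suppose a finite cover of a prime summand of $Y$ has an element of order $j$ in its first homology. Then $1/j\in\cS(Y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{push} and the degree one map to the summand, we may assume the element lies in $H_1(Y)$. Given torsion classes $x,y\in H^2(Y,\bb{Z})$, choose flat line bundles $L_x,L_y$ with these Chern classes, and let $\lambda$ be the linking form. By the Whitney formula for differential characters \cite{ChS}, the invariants of
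$$L_x\oplus L_x^{-1}\qquad\textrm{and}\qquad L_x\oplus L_y\oplus(L_xL_y)^{-1}$$
are $\lambda(x,x)$ and $\lambda(x,x)+\lambda(x,y)+\lambda(y,y)$, up to a common sign. Hence $\lambda(x,y)\in\cS(Y)$. The lemma follows because $\lambda$ is non-degenerate.
\end{proof}

Call a flat bundle of rank $n\geq2$ \emph{full} if its holonomy is dense in $\PU(n)$. Equivalently, the closure of the holonomy group contains $\SU(n)$. The next lemma is standard, and we recall the proof.

\begin{lemma}\label{testrep}
There is a finite-dimensional unitary representation $R$ of $\PU(n)$ in which the whole group fixes only $0$, but every proper closed subgroup fixes a non-zero vector. Consequently, in a real-analytic family of flat bundles parametrized by a vector space, the full ones form either the empty set or an open dense set.
\end{lemma}

\begin{proof}
Let $G\subset\SU(n)$ be a proper closed subgroup containing the center. Suppose $G$ preserves a proper non-zero subspace of $\mathfrak{sl}_n(\bb{C})$. Then the traceless part of the orthogonal projection to this subspace is a non-zero fixed vector in the traceless endomorphisms of $\mathfrak{sl}_n(\bb{C})$. This applies when $\dim G>0$. It also applies when $G$ has a non-central abelian normal subgroup, by taking its centralizer. By Jordan's theorem the remaining $G$ have bounded order, and so they fall into finitely many conjugacy classes. For each of these, add to $R$ a non-trivial irreducible summand of $L^2(\SU(n)/G)$.

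If $h_1,\ldots,h_k$ generate the holonomy group, then fullness is equivalent to the non-vanishing of $\det\sum_i(R(h_i)-1)^*(R(h_i)-1)$. This gives the last statement.
\end{proof}

\subsection{Results from 3-manifold topology}

We use geometrization and its standard consequences freely; see \cite{AFW}. A compression body is a boundary connected sum of balls, solid tori and products $\Sigma\times[0,1]$, with $\Sigma$ a closed oriented surface. The doubles of compression bodies are therefore exactly $S^3$ and the connected sums of products $\Sigma\times S^1$, where $\Sigma$ may be a sphere.

A subset of a group is \emph{separable} if it is closed in the profinite topology. We need the following theorems.

\begin{itemize}
\item[(T1)] (Sun \cite[Theorem 1.2]{Sun}, extending Liu-Sun \cite{LS}.) If $Y$ has positive simplicial volume and $N$ is any closed, connected, oriented 3-manifold, then some finite cover of $Y$ has a degree one map to $N$.
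\item[(T2)] (Agol \cite{Agol}, Minasyan \cite{Min}.) If $Y$ is hyperbolic, then every set $gH_1\cdots H_k$, with $g\in\pi_1(Y)$ and the $H_i$ quasiconvex subgroups, is separable.
\item[(T3)] (Wilton-Zalesskii \cite{WZ}.) If $Y$ is irreducible, then the vertex and edge groups of its JSJ decomposition are separable, and $\pi_1(Y)$ induces the full profinite topology on each of them.
\item[(T4)] (Hamilton-Wilton-Zalesskii \cite{HWZ}.) In the fundamental group of a finite-volume hyperbolic 3-manifold, double cosets of abelian subgroups are separable.
\item[(T5)] (Kapovich-Leeb \cite[Lemma 2.1]{KL}.) An irreducible, non-geometric graph manifold has a finite cover whose Seifert pieces are products of a circle with oriented surfaces of genus at least two, and in which the fibers of adjacent pieces have intersection number $\pm1$.
\end{itemize}

\section{Chern-Simons values and holonomy}

Theorem \ref{values} and Corollary \ref{converse} are proved in Section \ref{Proof1}, using a formula for plumbed manifolds from Section \ref{Plumbed}. Sections \ref{Bending} and \ref{Walls} prepare the proof of Theorem \ref{dense}, which is given in Section \ref{Proof2}. Theorem \ref{gaps} is proved in Section \ref{Gaps}.

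\subsection{Plumbed manifolds}\label{Plumbed}

Call a closed oriented 3-manifold $P$ \emph{plumbed} if it is a union of principal circle bundles $P_v\to B_v$ over compact, connected, oriented surfaces, glued along boundary tori in such a way that the fibers on the two sides of a torus meet once. We require that no piece be glued to itself.

Near a torus between $P_v$ and $P_w$, choose angles $\phi_v,\phi_w\in\bb{R}/\bb{Z}$ so that each of the two circle actions rotates its own angle and fixes the other. Let $\alpha_v$ be a connection form on $P_v$ that has period one on the fibers and equals $d\phi_v$ near the boundary. Extend it to $P$ by cutting off $d\phi_v$ in a collar inside each adjacent piece. Call a form \emph{basic} if on each piece it is pulled back from the base. Then $d\alpha_v$ is basic, and $\alpha_v$ is basic outside $P_v$. The \emph{plumbing matrix}
$$M_{vw}=\int_P\alpha_v\wedge d\alpha_w=\int_{B_v}d\alpha_w$$
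is symmetric. Its diagonal entries are Euler numbers, and each torus between $P_v$ and $P_w$ contributes $\pm1$ to $M_{vw}$. As usual, $H_1(P)$ is the sum of $\operatorname{coker}M$ and a free abelian group. Every symmetric integer matrix arises from a plumbing with planar bases, which may be disconnected.

Collapsing each fiber and each gluing torus to a point maps $P$ to a 2-complex $\widehat B$. This is a union of closed surfaces $\widehat B_v$. A special unitary connection pulled back from $\widehat B$ has $\CS=0$, since the integrand of (\ref{csdef}) vanishes in a trivialization pulled back from $\widehat B$.

\begin{proposition}\label{rational}
If $Y$ is a graph manifold, then there is a constant $C$ such that, for every $n$, each element of $\cS_n(Y)$ has order at most $C^n$.
\end{proposition}

\begin{proof}
It suffices to prove this for a finite cover of each prime summand. Each summand has a plumbed finite cover. Indeed, a Seifert manifold is covered by a circle bundle. A torus bundle is plumbed from copies of $T^2\times[0,1]$, because any two slopes are joined by a chain in which consecutive slopes meet once. The other cases are given by (T5), followed by a cover of the dual graph that removes loops. So let $a$ be a flat $\SU(n)$-connection on a plumbed manifold $P$.

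The fiber is central in $\pi_1(P_v)$, so its holonomy is a parallel automorphism near $P_v$. Let $\Pi_{v\lambda}$ be its spectral projections. These are defined on the support of $\alpha_v$, and any two such projections commute where both are defined. Choose real numbers $x=(x_{v\lambda})$ so that
$$a_x=a+2\pi i\sum_{v,\lambda}x_{v\lambda}\,\alpha_v\,\Pi_{v\lambda}$$
has trivial holonomy around every fiber. Then (\ref{variation}) gives
$$\CS(a_x)=\CS(a)-\frac12\,x^T\widehat Mx,\qquad \widehat M_{v\lambda,w\mu}=\int_P\Tr(\Pi_{v\lambda}\Pi_{w\mu})\,\alpha_v\wedge d\alpha_w .$$
The traces are ranks of subbundles, so $\widehat M$ is a symmetric integer matrix. The row indexed by $v\lambda$ has $\ell^1$-norm at most $C_0\rk\Pi_{v\lambda}$, where $C_0\geq1$ depends only on $P$.

The connection $a_x$ has basic curvature and trivial holonomy around the fibers, and it is trivial near the tori. It is therefore pulled back from $\widehat B$. Applying the observation above to $a_x\oplus\overline{a}_x$ gives $2\,\CS(a_x)=0$. Moreover, the image of $\Pi_{v\lambda}$ descends to a bundle on $\widehat B_v$, and by Chern-Weil theory its degree is $\pm(\widehat Mx)_{v\lambda}$. Thus
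\begin{equation}\label{quadratic}
2\,\CS(a)=x^T\widehat Mx,\qquad\textrm{where $b=\widehat Mx$ is an integer vector.}
\end{equation}

Let $D$ be the order of the torsion subgroup of $\operatorname{coker}\widehat M$. The class of $b$ is torsion, so $Db=\widehat My$ for an integer vector $y$. Then $Dx^T\widehat Mx=b^Ty$ is an integer, and so $2D\,\CS(a)=0$. Finally, $D$ divides any non-zero minor of $\widehat M$ of the largest possible size. If there are $k$ pieces, it follows that
$$D\leq\prod_{v,\lambda}C_0\rk\Pi_{v\lambda}\leq(2C_0)^{kn}.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{values}}\label{Proof1}

First let $Y'$ be the double of a compression body. We claim that $\Hom(\pi_1(Y'),\U(n))$ is connected; compare \cite{Duncan}. It is a product of spaces $\Hom(\pi_1(\Sigma)\times\bb{Z},\U(n))$. Centralizers in $\U(n)$ are connected, so the image of the generator of $\bb{Z}$ can be moved to the identity. The claim follows, since $\Hom(\pi_1(\Sigma),\U(n))$ is connected \cite{AB}. In particular, $\cS(Y')=0$. If $Y'$ covers $Y$ with degree $d$, then $d\cdot\cS(Y)=0$, and so $\cS(Y)$ is a finite cyclic group.

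Suppose $Y$ has type II. Then $\cS(Y)\subseteq\bb{Q}/\bb{Z}$ by Proposition \ref{rational}. A manifold with geometry $S^3$, $S^2\times\bb{R}$, $\bb{E}^3$ or $\bb{H}^2\times\bb{R}$ has a finite regular cover that is $S^3$ or a product $\Sigma\times S^1$. If all prime summands of $Y$ were of this kind, then the map from $\pi_1(Y)$ to the product of the deck groups would define a cover that is the double of a compression body. So some prime summand $Y_1$ has geometry Sol, Nil or $\widetilde{\mathrm{SL}}_2$, or is non-geometric. Fix $j\geq1$. By Lemma \ref{torsion}, it suffices to find a finite cover of $Y_1$ whose first homology has an element of order $j$.

In the Sol case, $Y_1$ is covered by a torus bundle with Anosov monodromy $A\equiv1$ mod $j$. The finite group $\operatorname{coker}(A-1)$ has an element of order $j$. In the other cases $Y_1$ has a plumbed cover with bases of positive genus and with $M\neq0$. For Nil and $\widetilde{\mathrm{SL}}_2$ this is a circle bundle of non-zero Euler number. In the non-geometric case, use (T5) and pass to a cover of the dual graph with no loops or multiple edges. Now choose a non-separating vertical torus in each piece, and take the $j$-fold cyclic cover dual to their union. Each piece has connected preimage, and each gluing torus has $j$ lifts. The cover is therefore plumbed with matrix $jM$, and $\operatorname{coker}(jM)$ has an element of order $j$.

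Finally, suppose $Y$ has type III. Given $N$, let $Y_0$ be the cover provided by (T1). Then $\cS(N)\subseteq\cS(Y_0)\subseteq\cS(Y)$ by Lemma \ref{push}, and so $\cS(Y)=\cU$. \qed

\begin{proof}[Proof of Corollary \ref{converse}]
The first paragraph above shows that (i) implies (ii), and (ii) implies (iii) by deformation invariance. Assume (iii), and let $Y_1$ be a prime summand of $Y$. By Lemma \ref{torsion}, no finite cover of $Y_1$ has torsion in its first homology. By the proof above, $Y_1$ is $S^2\times S^1$, or is spherical, or is a Seifert manifold of Euler number zero over an orbifold with $\chi\leq0$. A spherical manifold other than $S^3$ is covered by a non-trivial lens space, so it remains to treat the last case.

Suppose the base has a cone point, and let $p$ be a prime dividing its order. Consider the subgroup of the orbifold group generated by an element of order $p$ and an orientable, torsion-free normal subgroup of finite index. It defines an orientable cover of the base, of genus $g$ and with $r\geq1$ cone points, all of order $p$. If $g=0$ then $r\geq3$, and otherwise we can arrange $r\geq3$ by a further cover. The corresponding cover of $Y_1$ has $b_1\leq2g+1$, while its first homology mod $p$ has dimension at least $2g+r-1$. So it has torsion, which is a contradiction.

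Thus $Y_1$ is a circle bundle over a surface. If the surface were non-orientable, then $H_1(Y_1)$ would map onto its first homology with finite kernel, and would again have torsion. Hence $Y_1=\Sigma\times S^1$, which proves (i).
\end{proof}

\subsection{Bending along an immersed surface}\label{Bending}

A \emph{wall} is an immersion of a closed, connected, cooriented surface $\Sigma$ in $Y$. We extend it to a local diffeomorphism $\iota:\Sigma\times(-1,1)\to Y$, and shrink this collar when convenient. A \emph{frame} along $\Sigma$ in a flat bundle $E$ is a list of parallel sections $v_1,\ldots,v_k$ of $\iota^*E$ with the following property: for each $y\in Y$, the vectors
$$v_i(x),\qquad 1\leq i\leq k,\quad x\in\iota^{-1}(y),$$
are orthonormal in $E_y$. The frame \emph{generates} $E$ if no non-zero flat subbundle is orthogonal to it. If $S\to\Sigma$ is a cover of degree $d$, then a frame along $S$ gives one along $\Sigma$, by summing over the sheets and dividing by $\sqrt d$. We call this the \emph{averaged} frame.

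Let $\eta$ be the pullback to the collar of a compactly supported 1-form on $(-1,1)$ with integral one. Given a frame and a matrix $A\in\mathfrak{u}(k)$, set
$$b_A=\iota_*\Big(\eta\otimes\sum_{i,j}A_{ij}\,v_iv_j^*\Big)\in\Omega^1(Y,\End(E)),$$
where $\iota_*$ sums over preimages. Each local summand is closed for the flat connection $a$ of $E$, and different summands act on orthogonal subspaces. Hence $d_ab_A=0$ and $b_A\wedge b_A=0$, so \emph{$a+b_A$ is flat for every $A$}. If $\eta$ is supported in $\Sigma\times(0,1)$, then the $v_i$ remain a frame for $a+b_A$ on $\Sigma\times(-1,0)$.

Call $\Sigma$ \emph{ample} if there are a finite regular cover $\pi:Z\to Y$, with deck group $Q$, and a connected finite cover $S\to\Sigma$ that lifts to an embedded surface $S\subset Z$, such that the class $s\in H^1(Z,\bb{Q})$ dual to $S$ satisfies the following.
\begin{itemize}
\item[(A1)] $Q$ acts faithfully on the span of the translates $qs$.
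\item[(A2)] $Q$ is generated by a non-empty set of elements $g$ for which $gS\cap S=\emptyset$ and $s,gs$ are linearly independent.
\end{itemize}

\begin{proposition}\label{bend}
Let $\Sigma$ be an ample wall, and let $V$ be a flat bundle, possibly zero, generated by a frame $w_1,\ldots,w_j$ along $\Sigma$. Then $(\pi_*\bb{C})^m\oplus V$ has a full deformation for all large $m$. When $V=0$, this deformation can be chosen to have a frame of size $m$ along a parallel copy of $\Sigma$.
\end{proposition}

\begin{proof}
Take $m>\rk V$ large enough that there are elements $g_1,\ldots,g_m$ as in (A2), with $g_4,\ldots,g_m$ generating $Q$. Let $E=(\pi_*\bb{C})^m$, with connection $a$ and rank $\nu=m|Q|$. The fiber $E_y$ has the orthonormal basis $\delta_{k,x}$, for $1\leq k\leq m$ and $\pi(x)=y$. The parallel sections
$$e_{k,p}(x)=\delta_{k,p^{-1}x},\qquad p\in Q,$$
identify $\pi^*E$ with the trivial bundle with fiber $\bb{C}^m\otimes\bb{C}[Q]$. Since $S$ is embedded and misses each $g_k^{-1}S$, the sections $e_{k,1}$ and $e_{k,g_k}$ form a frame of size $2m$ along $S$. We bend along $S$ with this frame, taking $\eta$ supported in $S\times(0,1)$.

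\medskip
\noindent\emph{Claim 1: The connection $a+b_A$ is full for an open dense set of $A\in\mathfrak{u}(2m)$.}
\medskip

By Lemma \ref{testrep} it suffices to find one such $A$, so suppose there is none. Let $A^q$ denote the endomorphism that acts by the matrix $A$ on the vectors $e_{k,q},e_{k,qg_k}$, and by zero on the other basis vectors. The holonomy of $a+tb_A$ around $\gamma\in\pi_1(Z)$ is $1-tP_\gamma(A)+O(t^2)$, where
$$P_\gamma(A)=\sum_{q\in Q}\langle qs,\gamma\rangle\,A^q .$$
For each $t$ the holonomy fixes a unit vector of $R$. Letting $t\to0$ gives a unit vector annihilated by all the $P_\gamma(A)$.

We apply this to $A=D+\tau B$. Here $D$ is diagonal, with entry $ix_k$ on $e_{k,1}$ and entry $ix_k'$ on $e_{k,g_k}$, where the real numbers $x_k,x_k'$ are linearly independent over $\bb{Q}$. To define $B$, call the following triples $(k,l,h)$ \emph{links}:
$$(k,k+1,1)\ \textrm{ for }k<m,\qquad(1,3,1),\qquad(1,l,g_l)\ \textrm{ for }l\geq4 .$$
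No two links have the same pair $\{k,l\}$. Let $B$ be the sum, over all links, of the maps $e_{k,1}\mapsto e_{l,h}$, $e_{l,h}\mapsto-e_{k,1}$. The vector found above is also annihilated by $\tau^{-1}[P_\gamma(A),P_{\gamma'}(A)]$. Letting $\tau\to0$, we obtain a unit vector of $R$ whose annihilator $\mathfrak{l}\subset\mathfrak{gl}_\nu(\bb{C})$ contains all of the elements
$$P_\gamma(D),\qquad C_{\gamma\gamma'}=[P_\gamma(D),P_{\gamma'}(B)]-[P_{\gamma'}(D),P_\gamma(B)].$$
We will show that the Lie algebra $\mathfrak{l}$ contains $\mathfrak{sl}_\nu(\bb{C})$, contradicting the choice of $R$.

The $P_\gamma(D)$ are diagonal. They act on $e_{k,p}$ by $i\langle\theta_{k,p},\gamma\rangle$, where
$$\theta_{k,p}=x_k\,ps+x_k'\,pg_k^{-1}s\in H^1(Z,\bb{R}).$$
So $\mathfrak{l}$ is a sum of weight spaces, with weights in $H^1(Z,\bb{R})$. Fix a link $(k,l,h)$, and let $E_q$ be the matrix unit sending $e_{k,q}$ to $e_{l,qh}$. It has weight
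$$\omega_q=\theta_{l,qh}-\theta_{k,q}=q\omega_1,$$
and $E_q^*$ has weight $-\omega_q$. By rational independence, the coefficient of each of $x_k,x_k',x_l,x_l'$ in such a weight is a well-defined, non-zero rational class. In particular, different links have no weights in common.

The link contributes $\sum_q\langle qs,\gamma\rangle(E_q-E_q^*)$ to $P_\gamma(B)$. Let $\omega$ be one of its weights, let $-\beta$ be the coefficient of $x_k$ in $\omega$, and let $F_\omega$ be the sum of those $E_q$ and $E_q^*$ that have weight $\omega$. Each of these matrix units occurs in $P_\gamma(B)$ with coefficient $\langle\beta,\gamma\rangle$. Hence the component of $C_{\gamma\gamma'}$ of weight $\omega$ is
$$i\,(\omega\wedge\beta)(\gamma,\gamma')\,F_\omega,$$
with the wedge taken in $\Lambda^2H^1(Z,\bb{R})$. The coefficient of $x_k'$ in $\omega\wedge\beta$ has the form $\pm qg_k^{-1}s\wedge qs$, which is non-zero by (A2). Therefore $F_\omega\in\mathfrak{l}$. Summing over $\omega$ gives
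\begin{equation}\label{linkelt}
\varepsilon_{lk}\otimes T_h+\varepsilon_{kl}\otimes T_h^{-1}\in\mathfrak{l},
\end{equation}
where the $\varepsilon_{kl}$ are the matrix units of $\bb{C}^m$ and $T_h$ is right translation by $h$ on $\bb{C}[Q]$.

The links with $h=1$ connect all the indices and contain a triangle. The three matrices $\varepsilon_{kl}+\varepsilon_{lk}$ of a triangle generate $\mathfrak{sl}_3$. Adding one index at a time, (\ref{linkelt}) gives $\mathfrak{sl}_m\otimes1\subset\mathfrak{l}$. Let $\mathcal{E}$ be the set of $T\in\End(\bb{C}[Q])$ with $\mathfrak{sl}_m\otimes T\subset\mathfrak{l}$. Since $\mathfrak{l}$ is an $\mathfrak{sl}_m$-module, $\mathcal{E}$ contains every off-diagonal block of every element of $\mathfrak{l}$. The identity
$$[\varepsilon_{12}\otimes T,\varepsilon_{23}\otimes T']=\varepsilon_{13}\otimes TT'$$
then shows that $\mathcal{E}$ is an associative algebra. By (\ref{linkelt}) it contains all right translations.

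Now consider the link $(1,2,1)$, and let $Q_0$ be the stabilizer of its weight $\omega_1$. Then $Q_0$ fixes $s$. One block of $F_{\omega_p}$ is the projection to $\bb{C}[pQ_0]$. Conjugating by a right translation shows that $\mathcal{E}$ contains the projection to $\bb{C}[pQ_0p^{-1}]$ for every $p$. By (A1), the product of these is the projection to the line spanned by $1\in Q$. Together with the translations, this generates $\End(\bb{C}[Q])$. So $\mathfrak{l}$ contains all off-diagonal blocks, and hence contains $\mathfrak{sl}_\nu(\bb{C})$. This proves Claim 1.

\medskip

Let $u_1,\ldots,u_m$ be the frame along $\Sigma\times(-1,0)$ obtained by averaging the $e_{k,1}$. It is a frame for every $a+b_A$, so the proposition is proved when $V=0$. Assume $V\neq0$. Take a form $\eta'$ like $\eta$, but supported in $\Sigma\times(-1,0)$, and set
$$z=\iota_*\Big(\eta'\otimes\sum_{k\leq j}u_kw_k^*\Big)\in\Omega^1(Y,\Hom(V,E)).$$
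Write $d_A$ for the covariant derivative on $\Hom(V,E)$ defined using $a+b_A$.

\medskip
\noindent\emph{Claim 2: There is $A$ such that $a+b_A$ is full and the map $(\sigma,\phi)\mapsto d_A\sigma+z\phi$ is injective. Here $\sigma$ is a section of $\Hom(V,E)$ and $\phi$ is a parallel endomorphism of $V$.}
\medskip

On Sobolev spaces this map has closed range, so injectivity is an open condition on $A$. By Claim 1 it suffices to check it for a single $A$, which need not be full. Let $A$ be diagonal, with entry $0$ on each $e_{k,1}$ and entry $ix$ on each $e_{k,g_k}$. Then $E=\bigoplus_k\pi_*L_k$, where $L_k$ is the trivial line bundle on $Z$ bent through the angle $x$ along $g_k^{-1}S$.

Suppose $d_A\sigma+z\phi=0$. The $k$th component of $\sigma$ is a section $\sigma_k$ of $L_k\otimes\pi^*V^*$, and it is parallel outside the collar of $S$. Since $s$ and $g_k^{-1}s$ are independent, the complement of this collar is connected and contains a loop with non-zero intersection number with $g_k^{-1}S$. For generic $x$, the holonomy of $L_k\otimes\pi^*V^*$ around this loop has no fixed vector. So $\sigma_k$ vanishes outside the collar. Integrating the equation across the collar gives $w_k^*\phi=0$ for all $k\leq j$. Since the frame generates $V$, we get $\phi=0$. Then each $\sigma_k$ is parallel, and hence zero. This proves Claim 2.

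\medskip

Fix such an $A$, and let $a_0$ be the resulting connection on $E\oplus V$, which has rank $n=\nu+\rk V$. The connections $a_t=a_0+t(z-z^*)$ are flat, being obtained by bending with the frame $u_1,\ldots,u_j,w_1,\ldots,w_j$. Suppose none of them is full.

The closed holonomy group of $a_0$ contains $\SU(\nu)\times1$. Indeed, its Lie algebra has an ideal mapping isomorphically to $\mathfrak{su}(\nu)$, and this ideal acts trivially on $V$ because $\rk V<\nu$. Choose non-zero $t_i\to0$ and unit vectors $r_i\to r$ in $R$, with $r_i$ fixed by the holonomy of $a_{t_i}$. The stabilizer $G\subset\U(n)$ of $r$ contains $\SU(\nu)$, but not $\SU(n)$.

We check that $G$ preserves a non-zero subspace of $V$, working in a single fiber. Decompose the complexified Lie algebra of $G$ under $\SU(\nu)$. Its off-diagonal part is $\Hom(E,V_1)\oplus\Hom(V_1,E)$ for some subspace $V_1\subseteq V$. So $\mathfrak{sl}(E\oplus V_1)$ is an ideal, and $V_1\neq V$. All other simple ideals have smaller dimension. Hence $G$ normalizes this one, and preserves the orthogonal complement of $V_1$ in $V$.

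By the slice theorem, the stabilizer of $r_i$ is conjugate into $G$ for large $i$. So there are non-zero $a_{t_i}$-parallel orthogonal projections $\Pi_i$ of rank at most $\rk V$. A subsequence converges uniformly to a non-zero $a_0$-parallel projection $\Pi$. Its image lies in $V$, because $E$ is irreducible and has larger rank. The $\Hom(V,E)$-block of the equation $d_{a_{t_i}}\Pi_i=0$ reads
$$z\,\Pi_i^{VV}-\Pi_i^{EE}z=-t_i^{-1}d_A\Pi_i^{EV}.$$
The left side converges to $z\Pi$, and $d_A$ has closed range. So $z\Pi$ is exact, contrary to Claim 2.
\end{proof}

\subsection{Ample walls}\label{Walls}

In this section we write $\Gamma=\pi_1(Y)$. A statement holds for \emph{deep} $\Gamma_1$ if it holds for every finite-index normal subgroup $\Gamma_1$ of $\Gamma$ that is contained in some fixed one.

\begin{proposition}\label{amplehyp}
Suppose $Y$ is hyperbolic, and $\Sigma$ is a connected, cooriented, quasi-Fuchsian surface embedded in a finite cover of $Y$. Then $\Sigma$ is an ample wall in $Y$.
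\end{proposition}

\begin{proof}
Let $\tS\subset\bb{H}^3$ be a lift of $\Sigma$, let $H=\pi_1(\Sigma)\subset\Gamma$ be the corresponding subgroup, and let $\Lambda$ be its limit circle. Given $\Gamma_1$, write $Z_1=\bb{H}^3/\Gamma_1$, and let $s_1\in H_2(Z_1,\bb{Q})$ be the class of the immersed surface $\tS/(H\cap\Gamma_1)$. We will repeatedly use that the pairs of fixed points of elements of $\Gamma$ are dense in $S^2\times S^2$. In particular, every half-space contains a translate of $\tS$.

\medskip
\noindent\emph{Claim: Let $x\in\Gamma$, and let $\cY\subset\Gamma$ be a finite union of points and sets of the form $HbHc$. Suppose $\gamma\in\Gamma$ has its fixed points on opposite sides of $x\Lambda$, and its axis misses $y\tS$ for all $y\in\cY$. Then, for deep $\Gamma_1$, the classes $xs_1$ and $ys_1$ are linearly independent for every $y\in\cY$.}
\medskip

Let $\cJ$ be the set of $g\in\Gamma$ for which $g\tS$ meets the axis. By cocompactness, it is a finite union of double cosets $\langle\gamma\rangle gH$. Neither $\cJ\cY^{-1}$ nor $(\cJ\setminus\langle\gamma\rangle xH)x^{-1}$ contains the identity, so by (T2) a deep $\Gamma_1$ misses both. Consider the closed geodesic in $Z_1$ covered by the axis. It is disjoint from the image of $y\tS$. Among the $\Gamma_1$-translates of $x\tS$, the axis meets only those of the form $\gamma^ix\tS$, and it has the same algebraic intersection number $\pm1$ with each of them. So the geodesic pairs non-trivially with $xs_1$ and trivially with $ys_1$. The class $ys_1$ is non-zero, being a translate of $xs_1$, and the claim follows.

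\medskip

Choose generators $g_1,\ldots,g_r$ of $\Gamma$ so that each $g_i\tS$ lies in a half-space whose closure misses $\tS\cup\Lambda$. To do this, start with any finite generating set $\{c\}$ and take $\{h,ch\}$, where $h\tS$ is sufficiently close to a point of $S^2$ outside $\Lambda$ and the circles $c^{-1}\Lambda$. Apply the claim with $x=1$, with $\cY=\{g_1,\ldots,g_r\}$, and with an axis close to a point of $\Lambda$. This shows that $s_1$ and $g_is_1$ are independent for deep $\Gamma_1$.

The set $\cI=\{g\in\Gamma\mid g\tS\cap\tS\neq\emptyset\}$ is a finite union of double cosets $HbH$, and $\cI=\cI^{-1}$. Put
$$\cX=(\cI\setminus H)\cup\bigcup_i\cI g_i^{-1},$$
and note that $1\notin\cX$. We will find a half-space that is moved off itself by every element of $\cX$.

Fix $o\in\tS$. The accumulation points of $\cI o$ in $S^2$ lie in $\Lambda'=\bigcup_{g\in\cI}g\Lambda$. This is clear for a sequence in a single coset $gH$. For a sequence $k_n$ in distinct cosets, the planes $k_n\tS$ are uniformly quasiconvex and leave every compact set. Their diameters in the ball model therefore tend to zero, and since they meet $\tS$, the limit lies in $\Lambda$. It follows that $\cX o$ and $\cX^{-1}o$ accumulate only on $\Lambda'\cup\bigcup_ig_i\Lambda'$, which is a countable union of nowhere dense sets. Choose $\xi\in S^2$ outside this set and not fixed by any non-trivial element of $\Gamma$.

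A small enough half-space $O$ about $\xi$ then satisfies $kO\cap O=\emptyset$ for all $k\in\cX$. Otherwise, there would be $k_n\in\cX$ and points $p_n\to\xi$ with $k_np_n\to\xi$. No element can occur infinitely often among the $k_n$, since it would fix $\xi$. So we may assume $k_n^{\pm1}o\to\xi^\pm$, with $\xi^\pm\neq\xi$. Then $k_n$ converges to $\xi^+$ uniformly near $\xi$, which is a contradiction.

Choose $x$ with $x\tS$ deep inside $O$, and choose $\gamma$ with axis in $O$ and fixed points on opposite sides of $x\Lambda$. The claim, with $\cY=\cX x$, shows that every $k\in\cX$ moves the class $xs_1$ when $\Gamma_1$ is deep. Fix a $\Gamma_1$ deep enough for both applications of the claim. Let $K\supseteq\Gamma_1$ be the kernel of the action of $\Gamma$ on the span of the translates of $s_1$. Then $K\cap\cX=\emptyset$.

Set $Z=\bb{H}^3/K$ and $S=\tS/(H\cap K)$. Since $K\cap\cI\subseteq H$, the surface $S$ embeds in $Z$. Since $Kg_i\cap\cI=\emptyset$, it is disjoint from $g_iS$. Finally, the map $H_2(Z_1,\bb{Q})\to H_2(Z,\bb{Q})$ is $\Gamma$-equivariant, is injective on $K$-invariant classes, and sends $s_1$ to a positive multiple of $[S]$. This gives (A1) and (A2).
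\end{proof}

\begin{proposition}\label{ampletorus}
Suppose $Y$ is irreducible, and $T\subset Y$ is a JSJ torus adjacent to a hyperbolic piece. Then every connected finite cover $\Sigma\to T$ is an ample wall in $Y$.
\end{proposition}

\begin{proof}
Write $H=\pi_1(T)$ and $H_0=\pi_1(\Sigma)$. Let $Z_1$ be the cover defined by $\Gamma_1$, and let $\mathcal{G}$ be the graph dual to the preimage of $T$ in $Z_1$. The group $H$ is separable by (T3). It is a proper subgroup of the fundamental group of each component of $Y\setminus T$, and it has infinite index in one of them. So for deep $\Gamma_1$ every vertex of $\mathcal{G}$ has valence at least two, and some vertex has valence at least three. Hence $b_1(\mathcal{G})\geq2$, and the automorphism group of $\mathcal{G}$ acts faithfully on $H^1(\mathcal{G},\bb{Q})$. This space is the subspace of $H^1(Z_1,\bb{Q})$ spanned by the duals of the tori over $T$.

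Let $K$ be the kernel of the action of $\Gamma$ on this space, let $Z$ be the cover defined by $K$, and let $S\subset Z$ be the torus over $T$ with group $H\cap K$. As in the previous proof, (A1) holds and the translates of $s$ span a space of dimension at least two. The elements $g\in Q$ that do not preserve the line $\bb{Q}s$ form the complement of a proper subgroup, and so they generate $Q$. For such $g$, the tori $S$ and $gS$ are distinct, hence disjoint. This is (A2).

It remains to arrange that $S$ covers $\Sigma$, that is, $H\cap K\subseteq H_0$. Choose $x$ in the group of the hyperbolic piece with $H\cap xHx^{-1}=1$. The set $H_0\,xHx^{-1}$ misses $H\setminus H_0$, and it is separable in $\Gamma$ by (T3) and (T4). As $H_0$ has finite index in $H$, the set $\Gamma_1H_0\,xHx^{-1}$ also misses $H\setminus H_0$ for deep $\Gamma_1$. On the other hand, $K$ fixes every edge of $\mathcal{G}$, and so $K\subseteq\Gamma_1xHx^{-1}$. Thus $H\cap K\subseteq H_0$.
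\end{proof}

\subsection{Proof of Theorem \ref{dense}}\label{Proof2}

Pulling back by a degree one map preserves both the invariant and the holonomy group. By passing to a prime summand, we may therefore assume $Y$ is irreducible. Let $c$ be the invariant of a representation $\rho:\pi_1(N)\to\SU(r)$, and put
$$N'=N\#(S^2\times S^1)\#(S^2\times S^1),\qquad\pi_1(N')=\pi_1(N)*F_2 .$$
By (T1) there are a finite cover $p:Y_0\to Y$ and a degree one map $f:Y_0\to N'$. In particular, $f_*$ is surjective on $\pi_1$.

We first choose a surface $\Sigma\subset Y_0$ that is an ample wall in $Y$, and for which $f_*\pi_1(\Sigma)$ is abelian and generated by two elements $h_1,h_2$. If $Y$ is not hyperbolic, take a component of the preimage of a torus as in Proposition \ref{ampletorus}. If $Y$ is hyperbolic, take the transverse preimage under $f$ of a non-separating sphere and compress it as far as possible. The result is non-zero in homology, so it has a component $\Sigma$ that is not a sphere. This is incompressible, and $f_*\pi_1(\Sigma)=1$. It is not a virtual fiber, since $\pi_1(N')$ is not virtually cyclic. By the theorem of Thurston and Bonahon (see \cite{AFW}) it is quasi-Fuchsian, and so Proposition \ref{amplehyp} applies.

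Next we construct an irreducible flat bundle $W$ on $Y_0$ that has invariant $c$ and a parallel unit section along $\Sigma$. Let $\tau$ be the representation of $F_2$ on $\mathfrak{sl}_k(\bb{C})$ coming from a homomorphism to $\SU(k)$ with dense image, where $k$ is large. Let $\pi_1(N)$ act on the same space by the sum of $\rho$ and a trivial representation. This defines a special unitary representation $\rho'$ of $\pi_1(N')$. It is irreducible because $\tau$ is, and it has invariant $c$ because $\tau$ can be deformed to the trivial representation.

Suppose each $h_i$ has at most $l$ syllables from $\pi_1(N)$, and let $\overline h_i$ be its image in $F_2$. Then $\rho'(h_i)-\tau(\overline h_i)$ has rank at most $lr$. The elements $\overline h_1,\overline h_2$ lie in a cyclic group, so under $\tau$ they fix a common subspace of dimension at least $k-1$. If $k-1>2lr$, it follows that $\rho'(h_1)$ and $\rho'(h_2)$ have a common non-zero fixed vector. We take $W$ to be the pullback of $\rho'$ by $f$.

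By Lemma \ref{push}, there is $j$ such that $V_0=p_*(W\oplus\bb{C}^j)$ is special unitary with invariant $c$. Since $\Sigma$ is embedded in $Y_0$, the parallel section of $W$ and the standard basis of $\bb{C}^j$ give a frame in $V_0$ along $\Sigma$. This frame generates $V_0$. To see this, suppose a flat subbundle $V'$ is orthogonal to it. The image of the evaluation map $p^*V'\to W\oplus\bb{C}^j$ is then a proper flat subbundle of $W$. So the image is zero, and hence $V'=0$.

To reach every large rank we need one more bundle. Let $\pi:Z\to Y$ and $Q$ be as in the definition of an ample wall. Choose a large even integer $m_0$ with $\CS((\pi_*\bb{C})^{m_0})=0$, and put $\nu=m_0|Q|$. By Proposition \ref{bend}, this bundle has a full deformation $E_1$ carrying a frame $u_1,u_2$ along a parallel copy of $\Sigma$. Replace $\Sigma$ by that copy. The bundle $V_1$ of traceless endomorphisms of $E_1$ is irreducible of rank $\nu^2-1$, and so it is generated by the frame $u_1u_2^*$. Its invariant is $2\nu\,\CS((\pi_*\bb{C})^{m_0})=0$.

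Since $\rk V_1\equiv-1$ mod $\nu$, every large $n$ is the rank of a bundle
$$(\pi_*\bb{C})^m\oplus V_0\oplus V_1^{\,i},\qquad0\leq i<\nu,$$
with $m$ a large multiple of $m_0$. This bundle is special unitary and has invariant $c$. Each of the finitely many bundles $V_0\oplus V_1^{\,i}$ is generated by a frame along $\Sigma$, so Proposition \ref{bend} gives a full deformation when $n$ is large. Subtracting the trace makes it an $\SU(n)$-connection with dense holonomy and invariant $c$. \qed

\subsection{The gaps between critical values}\label{Gaps}

Here we prove Theorem \ref{gaps}. The statements for types I and II follow from Theorem \ref{values} and Proposition \ref{rational}. For type III, we construct manifolds of linear size with doubly exponentially small invariants, and then transfer these invariants to $Y$ at linear cost in the rank.

Let $X$ be the exterior of the figure-eight knot, and let $I=(1/6,1/4)$. There is a smooth family of flat $\SU(2)$-connections on $X$, parametrized by $z\in I$, for which the meridian has eigenvalues $e^{\pm2\pi iz}$ and the longitude has eigenvalues $e^{\pm2\pi iF(z)}$. Here $F$ is analytic and
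$$\cos2\pi F(z)=\cos8\pi z-\cos4\pi z-1;$$
see \cite{Burde}, \cite{KK}. All we use is that $F$ is not affine, which holds because $F'$ is unbounded near $1/6$. Let $U$ be a primitive of $F$. The next lemma is a gluing formula of the kind introduced by Kirk and Klassen.

\begin{lemma}\label{potential}
Let $P$ be plumbed with matrix $M$, and let $b$ be an integer vector. Choose numbers $\sigma_v\in\{0,\pm1\}$ with sum zero. Form a manifold $N$ by replacing a fibered solid torus in $P_v$ with $X$ when $\sigma_v=1$, and with $\overline X$ when $\sigma_v=-1$. The meridian of the knot is glued to the fiber, and the longitude to the boundary of the disk. Then, for a suitable orientation of $X$, every critical point $z$ of
$$\Phi(z)=\frac12z^TMz-b^Tz+\sum_v\sigma_vU(z_v)$$
gives a flat $\SU(2)$-connection on $N$ with invariant $-2\Phi(z)$.
\end{lemma}

\begin{proof}
Consider connections that are flat on the copies of $X$ and near the tori, and elsewhere have the local form $2\pi i\,\mathrm{diag}(\alpha,-\alpha)$ with $d\alpha$ basic. Let $z_v$ be the period of $\alpha$ on the fibers of the $v$th piece, and let $y_v$ be the integral of $d\alpha$ over its base. Along a path of such connections, (\ref{variation}) becomes
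\begin{equation}\label{flux}
\frac{d}{dt}\CS=-2\sum_vy_v\dot z_v .
\end{equation}
In particular, adding a basic form supported in the interior of a piece does not change $\CS$.

On $P$, start with a diagonal connection pulled back from $\widehat B$ that has $y=-b$, and add $\sum_vz_v\alpha_v$. The result has $y=Mz-b$. Integrating (\ref{flux}) from $z=0$ shows that its invariant is $-z^TMz+2b^Tz$. We may assume $\alpha=z_v\,d\phi$ near the chosen solid tori, where $\phi$ is the fiber angle.

Remove the solid tori. Near each new boundary torus, add a cut-off of the basic form $F(z_v)\,d\vartheta$, where $\vartheta$ is the angle along the longitude. Then glue in the flat connection on $X$ with parameter $z_v$. We obtain a connection $a_z$ on $N$ for every $z$ in the domain of $\Phi$. With the appropriate orientation of $X$, it has
$$y_v=(Mz-b)_v+\sigma_vF(z_v)=\partial_v\Phi(z).$$
So $\CS(a_z)+2\Phi(z)$ is constant, by (\ref{flux}).

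To find the constant, take all the coordinates with $\sigma_v\neq0$ to be equal. The copies of $X$ and $\overline X$ then carry the same connection, and they are equal in number. Hence $\CS$ is unchanged if we put the solid tori back, using the same basic extension of the cut-off form in each. This gives the previous connection on $P$, up to basic forms. So the constant is zero.

At a critical point every $y_v$ vanishes. We can then make $a_z$ flat by adding basic forms supported in the interiors of the pieces.
\end{proof}

\begin{proposition}\label{small}
There are closed oriented triangulated 3-manifolds $N_k$, possibly disconnected, with $O(k)$ tetrahedra and a bounded number of tetrahedra at each vertex, such that $N_k$ has a flat $\SU(2)$-connection whose invariant is represented by a non-zero real number of size $O(2^{-2^k})$.
\end{proposition}

\begin{proof}
Choose a rational number $\mu\in I$ with $F''(\mu)\neq0$, and set
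$$\Psi(x)=U(\mu+3x)-3U(\mu+2x)+3U(\mu+x)-U(\mu).$$
Its derivative is $\psi(x)=3F''(\mu)x^2+O(x^3)$. Choose $C_1\geq1$ and a rational number $0<\delta\leq1/(8C_1)$ such that $0<|\psi(x)|\leq C_1x^2$ and $|\psi'(x)|\leq1/2$ whenever $0<|x|\leq2\delta$. Put $x_0=\delta$, and consider the function
$$\Phi_k=\frac12x_k^2+\sum_{i=0}^{k-1}\Big(\Psi(x_i+p_i)-\Psi(x_i)-p_ix_{i+1}\Big)$$
of $x_1,\ldots,x_k,p_0,\ldots,p_{k-1}$. Its critical points are the solutions of
\begin{equation}\label{crit}
\begin{aligned}
x_{i+1}&=\psi(x_i+p_i)&&(0\leq i<k),\\
p_{i-1}&=\psi(x_i+p_i)-\psi(x_i)&&(0<i<k),\\
p_{k-1}&=x_k .
\end{aligned}
\end{equation}

Define $\delta_0=\delta$ and $\delta_{i+1}=4C_1\delta_i^2$. This sequence is decreasing, and $\delta_i\leq2^{-2^i}$. The right sides of (\ref{crit}) map the box $|x_i|\leq\delta_i$, $|p_i|\leq\delta_k$ into itself, so Brouwer's theorem gives a solution in this box. It has $x_k\neq0$; otherwise all the $p_i$ would vanish, and $x_k$ would be the $k$th iterate of $\psi$ at $\delta$, which is non-zero. We have $|p_{i-1}|\leq|p_i|/2$, so $\sum p_i^2\leq\frac43x_k^2$. By the first line of (\ref{crit}), the $i$th summand of $\Phi_k$ has absolute value at most $p_i^2/4$. Hence the critical value satisfies
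$$0<\frac16x_k^2\leq\Phi_k\leq\frac56x_k^2\leq\delta_k^2 .$$

It remains to put $\Phi_k$ in the form of Lemma \ref{potential}. It contains $16k$ terms $\pm U(\ell)$, half with each sign. Each $\ell$ is an integer linear form plus a constant in $\frac1q\bb{Z}$, where $q$ is a common denominator of $\mu$ and $\delta$. For each such term introduce two new variables $y,z$, and replace the term by $\pm U(z)+qy(z-\ell)$. The critical point extends to one of the new function, with the same value. The resulting matrix $M$ has size $O(k)$, bounded entries, and a bounded number of non-zero entries in each row. So the manifold $N_k$ given by Lemma \ref{potential} is assembled from $O(k)$ pieces, with the pieces and gluing maps drawn from a finite list. This gives the required triangulation.
\end{proof}

The last step uses the chamber structure of a barycentric subdivision, in the spirit of Gaifullin's realization of cycles \cite{Gaif}.

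\begin{lemma}\label{linear}
Suppose $Y$ has type III, and fix an integer $D$. There are positive integers $d,e$ with the following property. If a closed oriented 3-manifold $N$ has a triangulation with $t$ tetrahedra and at most $D$ at each vertex, then some cover of $Y$ of degree $et$, possibly disconnected, has a map of degree $d$ to $N$.
\end{lemma}

\begin{proof}
Let $\cC_N$ be the set of the $24t$ tetrahedra of the barycentric subdivision. Each has a sign, determined by the orientation. Passing to the neighbor across the face of type $j$ defines sign-reversing involutions $s_0,\ldots,s_3$. Let $G$ be the group they generate, acting on the disjoint union of the sets $\cC_N$ over all such triangulations. Then $G$ is residually finite. For a proper subset $J\subset\{0,1,2,3\}$, the subgroup $G_J=\langle s_j\mid j\in J\rangle$ has orbits of size at most $24D$. Being finitely generated, it is therefore finite. Choose a finite quotient $\overline G$ into which every $G_J$ injects, and on which the sign character is defined.

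Given a $G$-set $\cC$, form a complex $|\cC|$ by taking a tetrahedron for each element and gluing $c$ to $s_jc$ along the face of type $j$. Then $|\cC_N|=N$, and the signs give $|\overline G|$ a fundamental cycle. Let $\cC'\subset\overline G\times\cC_N$ be the set of pairs with equal signs. The projection $|\cC'|\to|\overline G|$ is a covering of degree $12t$, because each $G_J$ acts freely on both $\cC'$ and $\overline G$. The projection $|\cC'|\to N$ has degree $d$ equal to half the order of $\overline G$.

Every 3-dimensional homology class is represented by a closed oriented manifold. So by (T1) there is a finite cover $Y_0$ of $Y$, with a map $Y_0\to|\overline G|$ representing the fundamental class. Pulling back $|\cC'|$ to $Y_0$ gives the required cover.
\end{proof}

Now suppose $Y$ has type III, and apply Lemma \ref{linear} to the manifolds of Proposition \ref{small}. We get covers $p:Y_k\to Y$ of degree $O(k)$, each carrying a flat $\SU(2)$-bundle $W$ whose invariant is represented by a non-zero number of size $O(2^{-2^k})$. By (\ref{pusheq}), this number is the difference of the invariants of $p_*W$ and $(p_*\bb{C})^2$. Both bundles have rank at most $C_2k$, where $C_2$ is independent of $k$. Taking $k=\lfloor n/C_2\rfloor$ gives $\eps_n(Y)=O(2^{-2^k})$, which finishes the proof of Theorem \ref{gaps}. \qed

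\end{document}
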